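\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\lb}{\label}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
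\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Jost--Pais Formulas for Rough Domains]{Jost--Pais Formulas for Rough Domains\\ and Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express modified Fredholm determinants of Schr\"odinger operators with complex potentials on an open set $\Om\subset\bbR^n$ through Dirichlet-to-Neumann maps. The formula of Gesztesy, Mitrea, and Zinchenko for the quotient of the Neumann and Dirichlet determinants is proved, in the energy space, for every open set, assuming only that the Neumann Birman--Schwinger operator lies in the relevant Schatten class. For Lipschitz domains and $V\in L^p$, $p\geq n/2$, $p>1$, the boundary determinant can be taken of order $\lceil n/2\rceil$, which is optimal, and we find exactly those $p$ for which the formula holds in $L^2(\dOm)$. For bounded Lipschitz domains we also obtain each of the two determinants separately, as a limit of boundary determinants. This is a direct multi-dimensional analog of the formula of Jost and Pais.
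\end{abstract}

\maketitle

\section{Introduction}\lb{s1}

Jost and Pais \cite{JP51} discovered that the Fredholm determinant of a half-line Schr\"odinger operator is the value of a single solution at the endpoint. To recall their result, let $V\in L^1((0,\infty))$ be complex-valued and write
\begin{equation}\lb{1.1}
V=uv,\qquad u=e^{i\arg V}|V|^{1/2},\qquad v=|V|^{1/2}.
\end{equation}
The Dirichlet and Neumann Laplacians $H_0^D$ and $H_0^N$ give rise to the Birman--Schwinger operators
\begin{equation}\lb{1.2}
K^D(z)=\ol{u(H_0^D-z)^{-1}v},\qquad K^N(z)=\ol{u(H_0^N-z)^{-1}v}.
\end{equation}
Let $f_+(z,\cdot)$ be the Jost solution of $-f''+Vf=zf$, which behaves like $e^{iz^{1/2}x}$ at infinity, $\operatorname{Im}z^{1/2}>0$.

\begin{theorem}[\cite{JP51}; cf.\ {\cite[Thm.\ 1.1]{GMZ08}}]\lb{t1.1}
For $z\in\bbC\backslash[0,\infty)$,
\begin{equation}\lb{1.3}
\det\big(I+K^D(z)\big)=f_+(z,0),\qquad \det\big(I+K^N(z)\big)=\frac{f_+'(z,0)}{iz^{1/2}}.
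\end{equation}
\end{theorem}

The quotient of these determinants is thus the quotient of the perturbed and the free Weyl--Titchmarsh functions. Building on \cite{GLMZ05}, Gesztesy, Mitrea, and Zinchenko carried this consequence of \eqref{1.3} over to open sets $\Om\subset\bbR^n$. We keep the notation \eqref{1.1}, \eqref{1.2} in that setting, and write $H_V^D$, $H_V^N$ for the Schr\"odinger operators and $M_V(z)$ for the Dirichlet-to-Neumann map of $-\Delta+V-z$. Their formula is
\begin{equation}\lb{1.4}
\frac{\det_k(I+K^N(z))}{\det_k(I+K^D(z))}=\det{}_k\big(M_V(z)M_0(z)^{-1}\big)\,e^{\tr T_k(z)},
\end{equation}
where the right-hand side is computed in $L^2(\dOm)$ and $T_k(z)$ is a trace class operator. It is proved for $n=2,3$ and $k=2$ in \cite{GMZ08}. The most general version known to us is that of \cite{GMZ07}, which allows $n\geq2$, $V\in L^p(\Om)$, and $k\geq p$, where $p>4/3$ if $n=2$ and $p>n/2$ if $n\geq 3$. In both papers $\dOm$ is compact, and $\Om$ is convex, or of class $C^{1,\alpha}$ with $\alpha>1/2$, or Lipschitz with a uniform exterior ball condition. Both papers treat only the quotient, and they describe an extension of \eqref{1.3} itself as difficult.

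We determine the range of validity of \eqref{1.4}, and we extend \eqref{1.3}. For an arbitrary open set put $H^{1/2}(\dOm)=H^1(\Om)/H^1_0(\Om)$, with antidual $H^{-1/2}(\dOm)$. Given $k\in\bbN$ and a bounded operator $S\colon H^{-1/2}(\dOm)\to H^{1/2}(\dOm)$, we define, suppressing $z$,
\begin{align}
L_k(S)&=\sum_{j=1}^{k-1}\frac1{j!}\,\frac{d^j}{d\tau^j}\ln\big(I+(M_0-M_{\tau V})S\big)\Big|_{\tau=0},\lb{1.5}\\
\cD_k(S)&=\det\Big(\big(I+(M_0-M_V)S\big)e^{-L_k(S)}\Big).\lb{1.6}
\end{align}
The counterterm $L_k(S)$ is a polynomial in $V$, and \eqref{1.6} will turn out to be an ordinary Fredholm determinant in $H^{-1/2}(\dOm)$. In Sections \ref{s3} and \ref{s4} we prove the following.

\begin{theorem}\lb{t1.2}
Let $k\in\bbN$ and $z\in\rho(H_0^D)\cap\rho(H_0^N)\cap\rho(H_V^D)$. Put $S_N=-M_0(z)^{-1}$ and $X=M_V(z)M_0(z)^{-1}-I$.

$(i)$ Let $\Om\subset\bbR^n$ be any nonempty open set and let $v\in\cB_{2k}(H^1(\Om),L^2(\Om))$. Then $X\in\cB_k(H^{-1/2}(\dOm))$, and for every integer $1\le m\leq k$ with $X\in\cB_m$,
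\begin{equation}\lb{1.7}
\frac{\det_k(I+K^N(z))}{\det_k(I+K^D(z))}=\cD_k(S_N)=\det{}_m\big(M_V(z)M_0(z)^{-1}\big)\,e^{\tr T_{k,m}},
\end{equation}
where $T_{k,m}=\sum_{j=1}^{m-1}\frac{(-1)^{j+1}}{j}X^j-L_k(S_N)$ is of trace class.

$(ii)$ Let $n\geq2$, let $\Om$ be a Lipschitz domain with compact nonempty boundary, and let $V\in L^p(\Om)$, $1<p<\infty$, $p\geq n/2$. Then $(i)$ applies whenever $k\geq p$ and $k>n/2$, and
\begin{equation}\lb{1.8}
X\in\cB_{r,p}\subset\cB_{\lceil n/2\rceil},\qquad r=\frac{(n-1)p}{2p-1}.
\end{equation}
For $n\geq3$, neither the exponent $r$ nor the integer $\lceil n/2\rceil$ can be lowered.

$(iii)$ In the setting of $(ii)$, formula \eqref{1.7} holds in $L^2(\dOm)$ for $\lceil n/2\rceil\leq m\leq k$, provided that $p\geq4/3$ if $n=2$ and $p>3/2$ if $n=3$. For each remaining pair $(n,p)$ and each $\Om$ there is $0\leq V\in L^p(\Om)$ such that $X$, at $z=-1$, does not map $L^2(\dOm)$ into itself.
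\end{theorem}

The hypothesis in $(i)$ says exactly that $K^N(-1)$ is defined and lies in $\cB_k$, that is, that the numerator in \eqref{1.7} makes sense at $z=-1$. The critical class $L^{n/2}$ is covered for all $n\geq3$. In the plane, \eqref{1.8} shows that the boundary determinant needs no regularization.

To extend \eqref{1.3}, we replace the Volterra kernel that defines $f_+$ by Faddeev's fundamental solution \cite{Fa66} of $-\Delta-z$,
\begin{equation}\lb{1.9}
G_\zeta(x)=\frac{e^{i\zeta\cdot x}}{(2\pi)^n}\int_{\bbR^n}\frac{e^{i\xi\cdot x}\,d\xi}{|\xi|^2+2\zeta\cdot\xi},\qquad \zeta\in\bbC^n,\quad \zeta\cdot\zeta=z,\quad |\zeta|\text{ large}.
\end{equation}
Let $S_\zeta$ be the single layer operator on $\dOm$ with kernel $G_\zeta(x-y)$. The next result is proved in Section \ref{s5}.

\begin{theorem}\lb{t1.3}
Let $n\geq2$, let $\Om$ be a bounded Lipschitz domain, and let $V\in L^p(\Om)$, $1<p<\infty$, $p\geq n/2$. If $k\geq\max\{2,n-1\}$ and $z\in\rho(H_0^D)\cap\rho(H_V^D)$, then
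\begin{equation}\lb{1.10}
\det{}_k\big(I+K^D(z)\big)=\lim_{|\zeta|\to\infty}\frac1{\cD_k(S_\zeta)},\qquad
\det{}_k\big(I+K^N(z)\big)=\lim_{|\zeta|\to\infty}\frac{\cD_k(S_N)}{\cD_k(S_\zeta)}.
\end{equation}
The limits are taken along $\zeta\cdot\zeta=z$, and the second formula also requires $z\in\rho(H_0^N)$.
\end{theorem}

For $n\leq4$ this covers every integer $k>n/2$. We do not know whether \eqref{1.10} holds for $n/2<k<n-1$ when $n\geq5$. For unbounded $\Om$ we have only Remark \ref{r5.2}.

We close with our notation. Scalar products and pairings are antilinear in the first argument, and a star on a space denotes its antidual. The resolvent set of $T$ is $\rho(T)$, and its singular values are $s_N(T)$. We write $\cB$ for bounded operators, $\cB_t$ for the Schatten classes with norm $\|\cdot\|_t$, and $\cB_{t,q}$ for the Lorentz classes with quasi-norm $\|T\|_{t,q}=\|(N^{1/t-1/q}s_N(T))_N\|_{\ell^q}$. Functions are identified with multiplication operators, $D=-i\nabla$, and $l_\pm=\max\{\pm l,0\}$. Constants $c,C>0$ may change from line to line. For the modified determinants $\det_k$, their continuity on $\cB_k$, and H\"older's inequality and interpolation in trace ideals, see \cite[Chs.\ 2, 9]{Si05}.

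\section{The Dirichlet and Neumann Schr\"odinger Operators}\lb{s2}

This section introduces the operators by means of forms and collects their trace ideal properties.

\begin{hypothesis}\lb{h2.1}
The set $\Om\subset\bbR^n$ is open and nonempty, $V\colon\Om\to\bbC$ is measurable, and multiplication by $v$ is compact from $H^1(\Om)$ to $L^2(\Om)$.
\end{hypothesis}

We regard $u$ and $v$ as maps from $H^1(\Om)$ to $L^2(\Om)$, so that $v^*\colon L^2(\Om)\to H^1(\Om)^*$. Define $\cA_V(z)\colon H^1(\Om)\to H^1(\Om)^*$ by
\[
\langle f,\cA_V(z)g\rangle=\int_\Om\big(\ol{\nabla f}\cdot\nabla g+(V-z)\ol fg\big)\,dx .
\]
Thus $\cA_V=\cA_0+v^*u$. By compactness, $V$ has form bound zero. The form of $\cA_V(0)$ is therefore closed and sectorial on $H^1(\Om)$ and on $H_0^1(\Om)$, and it defines $H_V^N$ and $H_V^D$, respectively.

For $z\in\rho(H_V^D)$ and $F\in H^1(\Om)^*$, let $R_V^DF$ be the unique $f\in H_0^1(\Om)$ such that $\cA_V(z)f-F$ annihilates $H_0^1(\Om)$. Put $R^D=R_0^D$ and, for $z\in\rho(H_0^N)$, $R^N=\cA_0(z)^{-1}$. Then
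\[
K^D=uR^Dv^*,\qquad K^N=uR^Nv^*.
\]
A point $z\in\rho(H_0^D)$ belongs to $\rho(H_V^D)$ if and only if $I+R^Dv^*u$ is invertible on $H^1_0(\Om)$, that is, if and only if $I+K^D$ is invertible. At $z=-1$ the operator $R^N$ is the Riesz isomorphism. Hence $K^N(-1)\in\cB_k$ if and only if $v\in\cB_{2k}(H^1(\Om),L^2(\Om))$.

\begin{hypothesis}\lb{h2.2}
Let $n\geq2$. The set $\Om\subset\bbR^n$ is a Lipschitz domain with compact nonempty boundary, and $V\in L^p(\Om)$ with $1<p<\infty$ and $p\geq n/2$. The integer $k$ satisfies $k\geq p$ and $k>n/2$.
\end{hypothesis}

For bounded $\Om$ one may replace $p$ by $\min\{p,k\}$, so every $k>n/2$ is allowed. We recall the Kato--Seiler--Simon and Cwikel inequalities in $L^2(\bbR^n)$ (\cite{Cw77}, \cite[Thms.\ 4.1, 4.2]{Si05}):
\begin{align}
\|f(x)g(D)\|_q&\leq C\|f\|_{L^q}\|g\|_{L^q},&&2\leq q<\infty,\lb{2.1}\\
\|f(x)g(D)\|_{q,\infty}&\leq C\|f\|_{L^q}\|g\|_{L^{q,\infty}},&&2<q<\infty.\lb{2.2}
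\end{align}
Assume Hypothesis \ref{h2.2}, extend functions from $H^1(\Om)$ to $H^1(\bbR^n)$, and take $q=2p$ and $g(\xi)=(1+|\xi|^2)^{-1/2}$. Using \eqref{2.1} if $p>n/2$ and \eqref{2.2} if $p=n/2$, one gets
\begin{equation}\lb{2.3}
\|v\|_{\cB_{2k}(H^1(\Om),L^2(\Om))}^2\leq C\|V\|_{L^p}.
\end{equation}
In particular, Hypothesis \ref{h2.1} holds.

We shall also need unsymmetric factorizations of $V$. The next lemma uses Cwikel's argument; see \cite{Fr14} for related abstract results.

\begin{lemma}\lb{l2.3}
Assume Hypothesis \ref{h2.2} and let $z\in\rho(H_0^D)$. Let $1/q_1+1/q_2=1/p$ with $2\leq q_1,q_2<\infty$, and with $q_1,q_2>2$ if $p=n/2$. Then
\[
\big\|\ol{w_2(H_0^D-z)^{-1}w_1}\big\|_k\leq C\|w_1\|_{L^{q_1}}\|w_2\|_{L^{q_2}}.
\]
\end{lemma}
\begin{proof}
Put $H=H_0^D+1$. Its heat kernel satisfies $e^{-tH}(x,x)\leq e^{-t}(4\pi t)^{-n/2}$. Let $(w,q)$ be either of the pairs $(w_j,q_j)$, and let $s=p/q$. The two values of $s$ add up to $1$. It thus suffices to bound $wH^{-s}$ by $C\|w\|_{L^q}$, in $\cB_q$ if $p>n/2$ and in $\cB_{q,\infty}$ if $p=n/2$.

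If $p>n/2$, then $H^{-p}(x,x)\leq C$. The Araki--Lieb--Thirring inequality \cite{Ar90} gives
\[
\|wH^{-s}\|_q^q\leq\big\||w|^{q/2}H^{-p/2}\big\|_2^2\leq C\|w\|_{L^q}^q.
\]

Let $p=n/2$. For $a\in\bbZ$ let $w_{(a)}$ be the part of $w$ where $2^a\leq|w|<2^{a+1}$. For $b\geq0$ let $\Pi_b$ be the spectral projection of $H^{-s}$ for $(2^{-b-1},2^{-b}]$. The heat kernel bound yields $\Pi_b(x,x)\leq C2^{bq}$. Fix $d\in\bbZ$ and split $wH^{-s}=\sum_{a,b}w_{(a)}H^{-s}\Pi_b$ according to whether $a-b\leq d$ or $a-b>d$. The terms with a given value of $a-b$ form an orthogonal direct sum, so the first part has norm at most $2^{d+2}$. The squared Hilbert--Schmidt norm of the second part is at most
\[
C\sum_a\|w_{(a)}\|_{L^2}^2\sum_{0\leq b<a-d}2^{b(q-2)}\leq C2^{-d(q-2)}\|w\|_{L^q}^q.
\]
Hence at most $C2^{-dq}\|w\|_{L^q}^q$ singular values of $wH^{-s}$ exceed $2^{d+3}$.
\end{proof}

\section{Dirichlet-to-Neumann Maps and Their Trace Ideal Properties}\lb{s3}

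We first work under Hypothesis \ref{h2.1}. Let $\ga_D\colon H^1(\Om)\to H^{1/2}(\dOm)$ be the quotient map. Then $\ga_D^*$ is injective, and its range is the annihilator of $H_0^1(\Om)$. For $z\in\rho(H_V^D)$, the solution operator $P_V(z)$ of the Dirichlet problem and the Dirichlet-to-Neumann map $M_V(z)\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ are defined by
\[
P_V(z)\ga_Df=f-R_V^D\cA_V(z)f,\qquad \ga_D^*M_V(z)=-\cA_V(z)P_V(z).
\]
For Lipschitz domains these are the usual objects, and $M_V(z)f$ is minus the outward normal derivative of $P_V(z)f$, as in \cite{GMZ08}. Form definitions of this kind are standard; see, for instance, \cite{Po16}.

Put $\cN_z^\sigma=\{h\in H^\sigma(\Om)\,|\,-\Delta h=zh\}$. For $z\in\rho(H_0^D)$, the map $P_0(z)$ is an isomorphism onto $\cN_z^1$. We call $G\in\cB(H^1(\Om)^*,H^1(\Om))$ a \emph{Green operator} at $z$ if
\begin{equation}\lb{3.1}
G\cA_0(z)f=f\ \text{ for all }f\in H_0^1(\Om),\qquad \ran(G\ga_D^*)\subset\cN_z^1.
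\end{equation}

\begin{lemma}\lb{l3.1}
Assume Hypothesis \ref{h2.1} and let $z\in\rho(H_0^D)$.

$(i)$ If $G$ is a Green operator at $z$ and $S=\ga_DG\ga_D^*$, then
\begin{equation}\lb{3.2}
G=R^D+P_0(z)SP_0(\ol z)^*.
\end{equation}
If $z\in\rho(H_0^N)$, then $R^N$ is a Green operator, with $S=-M_0(z)^{-1}$.

$(ii)$ If $z\in\rho(H_V^D)$, then
\begin{equation}\lb{3.3}
M_0(z)-M_V(z)=\big(vP_0(\ol z)\big)^*(I+K^D)^{-1}uP_0(z).
\end{equation}
\end{lemma}
\begin{proof}
For $F\in H^1(\Om)^*$ we have $\cA_0R^DF-F=\ga_D^*g$ for some $g$. Pair this with $P_0(\ol z)f$. The first term drops out because $R^DF\in H_0^1(\Om)$, and so $g=-P_0(\ol z)^*F$. Thus
\begin{equation}\lb{3.4}
\cA_0R^D=I-\ga_D^*P_0(\ol z)^*.
\end{equation}
Applying $G$ and using $G\ga_D^*=P_0(z)S$ gives \eqref{3.2}. The operator $R^N$ clearly satisfies \eqref{3.1}. For it, $\cA_0P_0S=\ga_D^*$ and $\ga_DR^N\cA_0P_0=I$, which says that $-M_0S=I$ and $-SM_0=I$.

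For $(ii)$, let $P=P_0(z)-R^Dv^*(I+K^D)^{-1}uP_0(z)$. Then $\ga_DP=I$ and $uP=(I+K^D)^{-1}uP_0(z)$. By \eqref{3.4},
\[
\cA_VP=\ga_D^*\big(-M_0+P_0(\ol z)^*v^*uP\big).
\]
Hence $P=P_V(z)$, and \eqref{3.3} follows.
\end{proof}

By \eqref{3.3}, the singular values of $M_0-M_V$ are controlled by those of $v$ restricted to solutions of the Helmholtz equation. We now estimate the latter. Write $\delta(x)=\dist(x,\dOm)$. Let $Q$ run through the Whitney cubes of $\Om$, and let $\ell(Q)$ be the side length of $Q$.

\begin{lemma}\lb{l3.2}
Let $\Om$ be as in Hypothesis \ref{h2.2} and let $z\in\rho(H_0^D)$.

$(i)$ Let $\sigma>0$, $2<q<\infty$, $\sigma q\geq n$, and $1/t=(\sigma-1/q)/(n-1)$. Then
\[
\|w\|_{\cB_{t,q}(\cN_z^\sigma,L^2(\Om))}\leq C\|w\|_{L^q},\qquad w\in L^q(\Om).
\]

$(ii)$ Let $1\leq t<n-1$, and let $w\in L^2(\Om)$ have bounded support. Then $w\in\cB_{2t}(\cN_{-1}^1,L^2(\Om))$ if and only if
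\[
\sum_Q\alpha_Q^t<\infty,\qquad\text{where }\ \alpha_Q=\ell(Q)^{2-n}\int_Q|w|^2\,dx.
\]
\end{lemma}
\begin{proof}
Fix a radial $\phi\in C_0^\infty(B(0,1))$ with integral $1$, and put $\phi_j=2^{jn}\phi(2^j\,\cdot)$. The mean value property of the Helmholtz equation gives
\begin{equation}\lb{3.5}
(\phi_j*h)(x)=c_jh(x),\qquad h\in\cN_z^\sigma,\quad x\in\Om,\quad\delta(x)>2^{-j},
\end{equation}
where $c_j=\int\phi(y)\exp(iz^{1/2}2^{-j}y_1)\,dy\to1$. Choose $j_0\geq1$ such that $|c_j|\geq1/2$ for $j\geq j_0$, and set $\Om_j=\{x\in\Om\,|\,2^{-j}<\delta(x)\leq2^{1-j}\}$.

\emph{Step 1: The region $\delta>2^{1-j_0}$.} Let $\chi$ be smooth, equal to $1$ on this region, and zero near $\bbR^n\backslash\Om$. For $h\in\cN_z^\sigma$ we have $(-\Delta-z)(\chi h)\in C_0^\infty(\bbR^n)$. If $\Om$ is unbounded, then $z\notin[0,\infty)$. So $\chi h$ is a Schwartz function, whether $\Om$ is bounded or not. Let $\cO=-\Delta+|x|^2$. By the closed graph theorem, $h\mapsto\cO^N\chi h$ is bounded into $L^2(\bbR^n)$ for every $N$. Now write
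\[
w\chi h=(w\cO^{-n})\,\cO^{-N}\,\cO^{N+n}\chi h,
\]
and note that $\|w\cO^{-n}\|\leq C\|w\|_{L^q}$ for $q\geq2$. Taking $N$ large shows that this part of $w$ lies in every Schatten class, with the required bound. From now on $w$ is supported in $\bigcup_{j\geq j_0}\Om_j$.

\emph{Step 2: A decomposition.} Let $\cE\colon H^\sigma(\Om)\to H^\sigma(\bbR^n)$ be a bounded extension operator. Let $\Pi_0$ be the Fourier projection onto $[-1,1]^n$, and $\Pi_j$, $j\geq1$, the one onto $[-2^j,2^j]^n\backslash[-2^{j-1},2^{j-1}]^n$. For $l\in\bbZ$, let $\cI_l$ be the set of pairs $(j,J)$ such that $j\geq0$, $j+l\geq j_0$, and $J=x_J+[0,2^{-j})^n$ is a dyadic cube meeting $\Om_{j+l}$. For fixed $l$ the sets $J\cap\Om_{j+l}$ are pairwise disjoint.

For $h\in\cN_z^\sigma$ put $f_{j,l}=\phi_{j+l}*\Pi_j\cE h$. For a multi-index $\beta$ define $Z_{l,\beta}\colon\cN_z^\sigma\to\ell^2(\cI_l)$ and $U_{l,\beta}\colon\ell^2(\cI_l)\to L^2(\Om)$ by
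\begin{align*}
(Z_{l,\beta}h)_{j,J}&=2^{j(\sigma-n/2-|\beta|)}\,\partial^\beta f_{j,l}(x_J),\\
U_{l,\beta}\,e_{j,J}&=c_{j+l}^{-1}\,2^{j(n/2-\sigma)}\big(2^j(x-x_J)\big)^\beta\,w\,1_{J\cap\Om_{j+l}},
\end{align*}
where $e_{j,J}$ are the unit vectors. Use \eqref{3.5} on each layer, and expand the entire function $f_{j,l}$ in a Taylor series on each cube $J$. This gives, pointwise,
\begin{equation}\lb{3.6}
wh=\sum_{l\in\bbZ}\sum_\beta\frac1{\beta!}\,U_{l,\beta}Z_{l,\beta}h.
\end{equation}
The Fourier transform of $f_{j,l}$ is supported in $[-2^j,2^j]^n$. Parseval's identity for Fourier series therefore gives
\[
\sum_{x\in2^{-j}\bbZ^n}2^{-jn}|\partial^\beta f_{j,l}(x)|^2=\|\partial^\beta f_{j,l}\|_{L^2}^2\leq4^{j|\beta|}\|f_{j,l}\|_{L^2}^2.
\]
Since $\widehat\phi$ decays rapidly, $\|f_{j,l}\|_{L^2}\leq C_N2^{-Nl_-}\|\Pi_j\cE h\|_{L^2}$ for every $N$. Hence $\|Z_{l,\beta}\|\leq C_N2^{-Nl_-}$, uniformly in $\beta$.

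The vectors $U_{l,\beta}e_{j,J}$ have disjoint supports. The singular values of $U_{l,\beta}$ are thus at most twice the decreasingly rearranged entries of the sequence
\[
a^{(l)}_{j,J}=2^{j(n/2-\sigma)}\|w\|_{L^2(J\cap\Om_{j+l})},\qquad (j,J)\in\cI_l.
\]
Each $\cB_{t,q}$ is complete and has an equivalent quasi-norm, a positive power of which is subadditive. So \eqref{3.6} converges in $\cB_{t,q}$ as soon as
\begin{equation}\lb{3.7}
\|a^{(l)}\|_{\ell^{t,q}}\leq C_w\,2^{-\eps l_++Cl_-}\quad\text{for some }\eps>0,
\end{equation}
and the sum then has quasi-norm at most a constant times $C_w$.

\emph{Step 3: Proof of $(i)$.} As $\dOm$ is compact and Lipschitz, $|J\cap\Om_{j+l}|\leq C2^{-jn-l_+}$, and $\cI_l$ contains at most $C2^{j(n-1)+l_-}$ pairs with a given $j$. By H\"older's inequality,
\[
a^{(l)}_{j,J}\leq C2^{-l_+(1/2-1/q)}\;2^{-j(\sigma-n/q)}\;\|w\|_{L^q(J\cap\Om_{j+l})}.
\]
The last factor, as a sequence on $\cI_l$, has $\ell^q$ norm at most $\|w\|_{L^q}$. Since $(\sigma-n/q)/(n-1)=1/t-1/q\geq0$, the $N$th largest value of the middle factor is at most $C2^{Cl_-}N^{1/q-1/t}$. The decreasing rearrangement of a product satisfies $(bb')^*_{2N-1}\leq b_N^*b_N'^*$. This proves \eqref{3.7} with $\eps=1/2-1/q$ and $C_w=C\|w\|_{L^q}$.

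\emph{Step 4: Sufficiency in $(ii)$.} Here $\sigma=1$. The set $J\cap\Om_{j+l}$ meets at most $C2^{(n-1)l_+}$ Whitney cubes, all of side comparable to $2^{-j-l}$. Each Whitney cube meets at most $C2^{nl_-}$ of these sets. H\"older's inequality gives
\[
\sum_{\cI_l}\big(a^{(l)}_{j,J}\big)^{2t}\leq C\,2^{-l(n-2)t+l_+(n-1)(t-1)+nl_-}\sum_Q\alpha_Q^t.
\]
For $l>0$ the exponent equals $-l(n-1-t)$, so \eqref{3.7} holds in $\ell^{2t}$.

\emph{Step 5: Necessity in $(ii)$.} Only the small cubes matter. For each of them choose a ball $B_Q$, with center $y_Q$ and radius $c\,\ell(Q)$, whose double lies in $\bbR^n\backslash\ol\Om$ and within distance $C\ell(Q)$ of $Q$. These balls have bounded overlap. Let $E$ be the decaying fundamental solution of $-\Delta+1$, and let $\varphi_Q=\ell(Q)^{-n/2}1_{B_Q}$. For $1\leq\nu\leq n$, the assignment
\[
e_Q\mapsto h_{Q,\nu}=(\partial_\nu E*\varphi_Q)|_\Om
\]
defines a bounded map from $\ell^2$ to $\cN_{-1}^1$, because $\partial_\nu(-\Delta+1)^{-1}$ maps $L^2(\bbR^n)$ to $H^1(\bbR^n)$. By the mean value property, $E*\varphi_Q=\kappa_QE(\cdot-y_Q)$ in $\Om$, with $\kappa_Q\geq\int\varphi_Q$. Hence $\sum_\nu|h_{Q,\nu}|^2\geq c\,\ell(Q)^{2-n}$ on $Q$, and so $\sum_\nu\|wh_{Q,\nu}\|_{L^2}^2\geq c\,\alpha_Q$. It remains to use $\sum_Q\|Te_Q\|^{2t}\leq\|T\|_{2t}^{2t}$, which holds for every operator $T$ on $\ell^2$ when $t\geq1$.
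\end{proof}

Part $(ii)$ is modeled on Luecking's criterion \cite{Lu87} for spaces of analytic functions in the disk. Estimating singular values by piecewise polynomial approximation goes back to Birman and Solomyak; see \cite{BS77}.

\begin{theorem}\lb{t3.3}
Let $\Om$ and $p$ be as in Hypothesis \ref{h2.2}, and let $r$ be given by \eqref{1.8}. The following statements refer to operators from $H^{1/2}(\dOm)$ to $H^{-1/2}(\dOm)$.

$(i)$ If $V\in L^p(\Om)$ and $z\in\rho(H_0^D)\cap\rho(H_V^D)$, then $M_0(z)-M_V(z)\in\cB_{r,p}\subset\cB_{n/2}$.

$(ii)$ Let $V\geq0$ have bounded support and satisfy Hypothesis \ref{h2.1}, and let $1\leq t<n-1$. Then $M_0(-1)-M_V(-1)\in\cB_t$ if and only if
\begin{equation}\lb{3.8}
\sum_Q\Big(\ell(Q)^{2-n}\int_QV\,dx\Big)^t<\infty.
\end{equation}

$(iii)$ If $n\geq3$, there is $0\leq V\in L^p(\Om)$ such that $M_0(-1)-M_V(-1)$ lies in no $\cB_t$ with $t<r$, and also not in $\cB_r$ if $p>n/2$.
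\end{theorem}
\begin{proof}
Lemma \ref{l3.2}\,$(i)$ with $\sigma=1$ and $q=2p$ shows that $uP_0(z)$ and $vP_0(\ol z)$ lie in $\cB_{2r,2p}$. Now $(i)$ follows from \eqref{3.3}, since either $r<n/2$ or $r=p=n/2$.

In $(ii)$ we have $u=v$ and $K^D(-1)\geq0$. By \eqref{3.3}, the singular values of $M_0-M_V$ are comparable to the squares of those of $vP_0(-1)$. So Lemma \ref{l3.2}\,$(ii)$ applies.

For $(iii)$, take $V=\delta^{-1/p}|\ln\delta|^{-b}1_{\{\delta<1/2\}}$, with $b=1/r$ if $p>n/2$ and $b=1$ if $p=n/2$. Then $bp>1$, so $V\in L^p(\Om)$. Since $2-1/p=(n-1)/r$, the sum \eqref{3.8} converges or diverges together with
\[
\sum_{j\geq1}2^{j(n-1)(1-t/r)}j^{-bt}.
\]
Finally $1<r<n-1$, so $(ii)$ gives the claim.
\end{proof}

\section{The Quotient of the Neumann and Dirichlet Determinants}\lb{s4}

We begin with a Schur complement formula for modified determinants. It takes the place of the product formula for $\det_k$ used in \cite{GMZ07}, for which see also \cite{BCGNSZ}. As in those papers, the point is that all terms of low degree cancel.

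\begin{lemma}\lb{l4.1}
Let $K\in\cB_k(\cH_1)$ with $I+K$ invertible. Let $A\in\cB_a(\cH_2,\cH_1)$ and $B\in\cB_b(\cH_1,\cH_2)$, where $a,b<\infty$ and $1/a+1/b\geq1/k$. Put $X(\tau)=\tau B(I+\tau K)^{-1}A$ and $X=X(1)$. Let $L$ be the value at $\tau=1$ of the Taylor polynomial of degree $k-1$ of $\ln(I+X(\tau))$ about $\tau=0$, and let
\[
T_m=\sum_{j=1}^{m-1}\frac{(-1)^{j+1}}jX^j-L.
\]
Then $X\in\cB_k$ and $(I+X)e^{-L}-I\in\cB_1$. For each $1\le m\leq k$ with $X\in\cB_m$, one has $T_m\in\cB_1$ and
\begin{equation}\lb{4.1}
\frac{\det_k(I+K+AB)}{\det_k(I+K)}=\det\big((I+X)e^{-L}\big)=\det{}_m(I+X)\,e^{\tr T_m}.
\end{equation}
\end{lemma}
\begin{proof}
Write $X=C_1+\dots+C_k$, where
\[
C_j=B(-K)^{j-1}A\quad(1\leq j<k),\qquad C_k=B(-K)^{k-1}(I+K)^{-1}A.
\]
Then $C_j\in\cB_{k/j}$. Regard the $C_j$ as noncommuting variables, and give $C_j$ the weight $j$. Then $L$ is the part of weight less than $k$ of the formal series $\ln(I+X)$. Consequently, the polynomial $T_k$ and the entire series $(I+X)e^{-L}-I$ contain only monomials of weight at least $k$.

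By H\"older's inequality, the trace norm of such a monomial is at most the product of the norms $\|C_j\|_{k/j}$ of its factors. Both expressions therefore converge absolutely in $\cB_1$, and they depend continuously on $(K,A,B)\in\cB_k\times\cB_a\times\cB_b$. For $m=k$ it thus suffices to prove \eqref{4.1} when $K$, $A$, $B$ have finite rank. In that case
\[
\det\big(I+\tau(K+AB)\big)=\det(I+\tau K)\det\big(I+X(\tau)\big).
\]
Taking logarithms near $\tau=0$ and comparing Taylor coefficients, we find
\[
\tr L=\sum_{j=1}^{k-1}\frac{(-1)^{j+1}}j\tr\big((K+AB)^j-K^j\big).
\]
By the definition of $\det_k$, all three members of \eqref{4.1} now equal $\det(I+X)e^{-\tr L}$.

If $m<k$ and $X\in\cB_m$, then $T_k-T_m=\sum_{j=m}^{k-1}(-1)^{j+1}X^j/j$ is of trace class, and $\det_m(I+X)=\det_k(I+X)e^{\tr(T_k-T_m)}$.
\end{proof}

\begin{theorem}\lb{t4.2}
Let $\Om$ be any nonempty open set, let $v\in\cB_{2k}(H^1(\Om),L^2(\Om))$, and let $z\in\rho(H_0^D)\cap\rho(H_V^D)$. Let $G$ be a Green operator at $z$ and $S=\ga_DG\ga_D^*$. Then $\cD_k(S)$ is well defined, and
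\begin{equation}\lb{4.2}
\frac{\det_k(I+uGv^*)}{\det_k(I+K^D(z))}=\cD_k(S).
\end{equation}
Moreover, parts $(i)$ and $(ii)$ of Theorem \ref{t1.2} hold.
\end{theorem}
\begin{proof}
Apply Lemma \ref{l4.1} with $K=K^D$, $A=uP_0(z)S$, $B=(vP_0(\ol z))^*$, and $a=b=2k$. By \eqref{3.2}, $K+AB=uGv^*$. By \eqref{3.3}, applied to the factorization $\tau V=(\tau u)v$, we have $X(\tau)=(M_0-M_{\tau V})S$. This proves \eqref{4.2}.

For $G=R^N$ we have $S=S_N$ and $I+X=M_VM_0^{-1}$, so \eqref{4.1} is Theorem \ref{t1.2}\,$(i)$. Part $(ii)$ follows from \eqref{2.3} and Theorem \ref{t3.3}, because $M_0$ is an isomorphism and $\lceil n/2\rceil-1\leq(n-1)/2<r$.
\end{proof}

We turn to the space $L^2(\dOm)$. For $\Om$ as in Hypothesis \ref{h2.2} and $z\in\rho(H_0^D)\cap\rho(H_0^N)$ we use the following facts:
\begin{gather}
M_0(z)\in\cB\big(H^1(\dOm),L^2(\dOm)\big),\qquad P_0(z)M_0(z)^{-1}\in\cB\big(L^2(\dOm),\cN_z^{3/2}\big),\lb{4.3}\\
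P_0(z)\text{ extends to an element of }\cB\big(L^2(\dOm),\cN_z^{1/2}\big).\lb{4.4}
\end{gather}
Statement \eqref{4.3} is \cite[Thm.\ 3.1]{GMZ07}, which is proved for all Lipschitz domains with compact boundary. For bounded $\Om$, statement \eqref{4.4} is contained in \cite[Thm.\ 1.2]{BGM}; see also \cite{JK95}.

The unbounded case of \eqref{4.4} reduces to the bounded one. Take a large ball $B$, and let $\chi\in C_0^\infty(B)$ equal $1$ on a smaller ball containing $\dOm$. Let $h$ solve $-\Delta h=zh$ in $\Om\cap B$, with data $f$ on $\dOm$ and $0$ on $\partial B$. Then $P_0(z)f=\chi h+R^D[\Delta,\chi]h$, and $\|[\Delta,\chi]h\|_{L^2}\leq C\|h\|_{L^2}$ by interior regularity.

\begin{theorem}\lb{t4.3}
Assume Hypothesis \ref{h2.2}, with $p\geq4/3$ if $n=2$ and $p>3/2$ if $n=3$. Let $z\in\rho(H_0^D)\cap\rho(H_0^N)\cap\rho(H_V^D)$. Then $X=M_VM_0^{-1}-I$ and $L_k(S_N)$ restrict to $L^2(\dOm)$, one has $X\in\cB_{n/2}(L^2(\dOm))$, and \eqref{1.7} holds in $L^2(\dOm)$ for $\lceil n/2\rceil\leq m\leq k$.
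\end{theorem}
\begin{proof}
As in \cite{GMZ08}, we use an unsymmetric factorization. Let $(q_1,q_2)=(3p,3p/2)$ if $n=2$, and $(q_1,q_2)=(4p,4p/3)$ if $n\geq3$. Write $V=w_1w_2$ with $w_1=|V|^{p/q_1}$ and $|w_2|=|V|^{p/q_2}$. With $L^2(\dOm)$ as boundary space, put
\[
\wti K=\ol{w_2(H_0^D-z)^{-1}w_1},\qquad \wti A=w_2P_0(z)S_N,\qquad \wti B=\big(w_1P_0(\ol z)\big)^*.
\]
By Lemma \ref{l2.3}, $\wti K\in\cB_k$. Apply Lemma \ref{l3.2}\,$(i)$ with $(\sigma,q)=(1/2,q_1)$ and with $(\sigma,q)=(3/2,q_2)$. Unless $(n,p)=(2,4/3)$, it follows from \eqref{4.3} and \eqref{4.4} that
\[
\wti B\in\cB_{t_1,q_1},\qquad \wti A\in\cB_{t_2,q_2},\qquad t_j\leq q_j,\qquad \frac1{t_1}+\frac1{t_2}=\frac1r.
\]

If $(n,p)=(2,4/3)$, the lemma still gives $\wti B\in\cB_4$, but now $q_2=2$. By interpolation, $P_0S_N$ maps $H^{-1/3}(\dOm)$ into $H^{7/6}(\Om)\subset L^\infty(\Om)$. So $w_2P_0S_N$ is Hilbert--Schmidt on $H^{-1/3}(\dOm)$. The embedding of $L^2(\dOm)$ into this space has singular values $O(N^{-1/3})$ and hence lies in $\cB_4$. Thus $\wti A\in\cB_{4/3}$.

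In all cases $\wti B\in\cB_{q_1}$ and $\wti A\in\cB_{q_2}$, with norms at most $C\|w_1\|_{L^{q_1}}$ and $C\|w_2\|_{L^{q_2}}$. Moreover, $\wti BY\wti A\in\cB_{n/2}$ for every bounded $Y$.

We next claim that
\begin{equation}\lb{4.5}
\det{}_k(I+\wti K)=\det{}_k(I+K^D),\qquad \det{}_k(I+\wti K+\wti A\wti B)=\det{}_k(I+K^N),
\end{equation}
and that, for small $\tau$ and for $\tau=1$,
\begin{equation}\lb{4.6}
(M_0-M_{\tau V})S_N\big|_{L^2(\dOm)}=\tau\wti B(I+\tau\wti K)^{-1}\wti A.
\end{equation}
Suppose first that $V$ is bounded and has compact support in $\Om$. By \eqref{3.2}, $\wti K+\wti A\wti B=w_2R^Nw_1$. For $R=R^D$ and $R=R^N$, the operators $w_2Rw_1$ and $uRv$ have the same nonzero eigenvalues as $RV$, counting algebraic multiplicity. This gives \eqref{4.5}. Also,
\[
w_1(I+\tau\wti K)^{-1}w_2=V(I+\tau R^DV)^{-1}=v(I+\tau K^D)^{-1}u,
\]
which together with \eqref{3.3} gives \eqref{4.6}.

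For general $V$, truncate to the set where $|V|\leq\nu$, $|x|\leq\nu$, and $\delta\geq1/\nu$, and let $\nu\to\infty$. By the bounds above and \eqref{2.3}, all operators converge in their respective ideals. So \eqref{4.5} persists. In particular $I+\wti K$ is invertible, and then \eqref{4.6} persists as well. The theorem now follows from Lemma \ref{l4.1}, applied to $\wti K$, $\wti A$, $\wti B$.
\end{proof}

The next result shows that the restrictions on $p$ are necessary. It completes the proof of Theorem \ref{t1.2}.

\begin{theorem}\lb{t4.4}
Let $\Om$ be as in Hypothesis \ref{h2.2}. Suppose that $n=2$ and $1<p<4/3$, or that $n=3$ and $p=3/2$. Then there is $0\leq V\in L^p(\Om)$ such that $M_V(-1)M_0(-1)^{-1}$ does not map $L^2(\dOm)$ into itself.
\end{theorem}
\begin{proof}
Let $z=-1$. By the closed graph theorem and \eqref{4.3}, it suffices to find $V$ such that $M_0-M_V$ is not bounded from $H^1(\dOm)$ to $L^2(\dOm)$. For nonnegative potentials, the solution operators preserve positivity, by the weak maximum principle. The definition of $M_V$ then gives, for $V\geq W\geq0$ and $f,g\geq0$,
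\begin{equation}\lb{4.7}
\langle g,(M_W-M_V)f\rangle=\int_\Om(V-W)\,(P_Wg)\,(P_Vf)\,dx\geq0.
\end{equation}

Choose coordinates in which $0\in\dOm$ and $\Om$ lies locally above a Lipschitz graph. Put $y_s=-se_n$. For a small $s_0$ we have $|x-y_s|\asymp|x|+s$ when $x\in\ol\Om$ and $0<s\leq s_0$. For small $t$ the ball $B_t=B(te_n,ct)$ lies in $\Om$. Let $E$ again be the decaying fundamental solution of $-\Delta+1$.

Put $g_t=|\ga_D\partial_nE(\cdot-y_t)|$. Then
\[
\|g_t\|_{L^2(\dOm)}\leq Ct^{(1-n)/2},\qquad P_0g_t\geq|\partial_nE(\cdot-y_t)|\geq ct^{1-n}\ \text{ on }B_t.
\]
If $n=2$, put $h_t=E(\cdot-y_{s_0})$ and $\kappa_t=1$. If $n=3$, put
\[
h_t=\int_t^{s_0}E(\cdot-y_s)\,ds,\qquad \kappa_t=\ln(1/t),
\]
and note that $|\nabla h_t(x)|\leq C(|x|+t)^{-1}$. In both cases $f_t=\ga_Dh_t$ is positive, and
\[
\|f_t\|_{H^1(\dOm)}\leq C\kappa_t^{1/2},\qquad P_0f_t=h_t\asymp\kappa_t\ \text{ on }B_t.
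\]

Let $W=\eps|B_t|^{-1/p}1_{B_t}$. Then $\|W\|_{L^p}=\eps$ and $E*W\leq C\eps$, uniformly in $t$. Since $0\leq P_Wf_t\leq h_t$, we have on $B_t$
\[
P_Wf_t=h_t-R^D(WP_Wf_t)\geq h_t-C\kappa_t\,E*W\geq c\kappa_t,
\]
provided that $\eps\leq\eps_0$, where $\eps_0$ does not depend on $t$. Using \eqref{4.7} for the pairs $V\geq W$ and $W\geq0$, we obtain for every $V\geq W$ in $L^p(\Om)$
\[
\frac{\langle g_t,(M_0-M_V)f_t\rangle}{\|g_t\|_{L^2(\dOm)}\|f_t\|_{H^1(\dOm)}}\geq c\,\eps\,t^{(n+1)/2-n/p}\,\kappa_t^{1/2}.
\]
In both cases the right-hand side tends to infinity as $t\downarrow0$. For $\nu\in\bbN$ take $\eps=2^{-\nu}\eps_0$, choose $t$ so that this side exceeds $\nu$, and call the resulting potential $W_\nu$. Then $V=\sum_\nu W_\nu$ has the required property.
\end{proof}

We add some comments on the relation to earlier work. For $k=m=2$, the notation of Lemma \ref{l4.1} gives $T_{2,2}=-BK(I+K)^{-1}A$, and this is the operator $T_2(z)$ of \cite{GMZ08}. Theorem \ref{t4.3} therefore contains the determinant formula of that paper. It extends \eqref{1.4} to all Lipschitz domains with compact boundary, and to the endpoints $p=4/3$ for $n=2$ and $p=n/2$ for $n\geq4$.

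For $n=2$ and $k=2$ one can take $m=1$, and \eqref{1.7} becomes
\[
\frac{\det_2(I+K^N)}{\det_2(I+K^D)}=\det\big(M_VM_0^{-1}\big)\,e^{-\tr(K^N-K^D)}.
\]
Here the exponent is linear in $V$. Reductions of zeta-regularized determinants to a smooth boundary are due to Forman \cite{Fo87} and to Burghelea, Friedlander, and Kappeler \cite{BFK92}.

\section{A Direct Analog of the Jost--Pais Formula}\lb{s5}

In one dimension, \eqref{1.3} rests on the fact that a Volterra operator has determinant $1$. We show that Faddeev's kernel \eqref{1.9} has this property in the limit $|\zeta|\to\infty$. Put $\mu_\zeta(\xi)=(|\xi|^2+2\zeta\cdot\xi)^{-1}$.

Uniform operator norm bounds for $\mu_\zeta(D)$ are due to Kenig, Ruiz, and Sogge \cite{KRS87}. For trace ideal bounds we use the following result of Frank and Sabin \cite[Thm.\ 2]{FS17}. If $T_s$ is the operator in $L^2(\bbR^n)$ with kernel $(2\pi)^{-n}\int_{|\xi|=s}e^{i\xi\cdot(x-y)}d\sigma(\xi)$, then
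\begin{equation}\lb{5.1}
\|wT_s\ol w\|_{n+1}\leq C\|w\|_{L^{n+1}}^2.
\end{equation}
By scaling, the constant is uniform for $1/2\leq s\leq2$.

\begin{lemma}\lb{l5.1}
Let $k\geq\max\{2,n-1\}$ and $v\in L^{2p}(\bbR^n)$, where $1<p<2$ if $n=2$ and $p=n/2$ if $n\geq3$. Fix $z\in\bbC$. Then
\[
\big\|v\,|\mu_\zeta(D)|^{1/2}\big\|_{2k}\to0\quad\text{as }|\zeta|\to\infty,\ \zeta\cdot\zeta=z.
\]
\end{lemma}
\begin{proof}
Write $\zeta=a+ib$ with $a,b\in\bbR^n$, and put $\lambda=|a|$, $e=b/|b|$, and $\eta=e\cdot a/\lambda$. Since $\zeta\cdot\zeta=z$, we have $\lambda\to\infty$, $|b|/\lambda\to1$, and $\eta\to0$. For large $|\zeta|$ we thus have $|\eta|\leq1/2$ and
\[
|\mu_\zeta(\lambda\omega-a)|\leq\frac C{\lambda^2\Phi(\omega)},\qquad \Phi(\omega)=\big||\omega|^2-1\big|+|e\cdot\omega-\eta|.
\]
Translation in $\xi$ is a unitary equivalence that commutes with $v$. So we may replace $|\mu_\zeta(D)|$ by $\lambda^{-2}\Phi(D/\lambda)^{-1}$. Put
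\[
\Gamma_1=\{\Phi>1/4\},\qquad \Gamma_\nu=\{2^{-\nu-1}<\Phi\leq2^{-\nu}\},\quad\nu\geq2.
\]
On $\Gamma_1$ one has $\Phi\geq c(1+|\omega|^2)$. The plane $e\cdot\omega=\eta$ meets the unit sphere transversally, so $|\Gamma_\nu|\leq C4^{-\nu}$ for $\nu\geq2$. All these bounds are uniform in $\zeta$.

If $n=2$, it follows that $1/\Phi$ is bounded in $L^p$. By \eqref{2.1}, the squared $\cB_{2p}$ norm of our operator is $O(\lambda^{2/p-2})$. This proves the lemma in that case, since $p<k$.

Let $n\geq3$, and put
\[
Y_\nu(v)=\lambda^{-2}\big\|v\,(\Phi^{-1/2}1_{\Gamma_\nu})(D/\lambda)\big\|_{2k}^2.
\]
We must show that $\sum_\nu Y_\nu(v)\to0$. We claim that, with $\theta=2/(n(n-1))$,
\begin{equation}\lb{5.2}
Y_\nu(v)\leq C2^{-\theta\nu}\|v\|_{L^n}^2,\qquad\nu\geq1.
\end{equation}
This inequality is scale invariant, so we may take $\lambda=1$. For $\nu=1$ it follows from \eqref{2.2}, because $2k>n$. For $\nu\geq2$ put $\Pi_\nu=1_{\Gamma_\nu}(D)$. Then $0\leq\Pi_\nu\leq\int_{|s-1|\leq2^{-\nu}}T_s\,ds$. The volume bound and \eqref{5.1} give
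\[
\|v\Pi_\nu\|_2^2\leq C4^{-\nu}\|v\|_{L^2}^2,\qquad \|v\Pi_\nu\|_{2n+2}^2\leq C2^{-\nu}\|v\|_{L^{n+1}}^2.
\]
We interpolate the linear map $v\mapsto v\Pi_\nu$ between these bounds. Since
\[
\frac1n=\frac\theta2+\frac{1-\theta}{n+1},\qquad \frac1{2n-2}=\frac\theta2+\frac{1-\theta}{2n+2},
\]
the result is $\|v\Pi_\nu\|_{2n-2}^2\leq C2^{-(1+\theta)\nu}\|v\|_{L^n}^2$. As $1/\Phi\leq2^{\nu+1}$ on $\Gamma_\nu$ and $k\geq n-1$, this proves \eqref{5.2}.

For fixed $\nu$ and $v\in L^n\cap L^{2k}$, inequality \eqref{2.1} gives $Y_\nu(v)=O(\lambda^{n/k-2})$, which tends to zero. By density and \eqref{5.2}, $Y_\nu(v)\to0$ for every $v\in L^n$. Dominated convergence in $\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Since $\Om$ is bounded, we may lower $p$ so that it is as in Lemma \ref{l5.1}. Then Hypothesis \ref{h2.2} holds.

Each $F\in H^1(\Om)^*$ defines an element of $H^{-1}(\bbR^n)$ supported in $\ol\Om$. Put $GF=(G_\zeta*F)|_\Om$. By elliptic regularity and the closed graph theorem, $G$ is bounded into $H^1(\Om)$. If $f\in H_0^1(\Om)$, then $\cA_0(z)f$ corresponds to $(-\Delta-z)\wti f$, where $\wti f$ is the extension of $f$ by zero. As $\wti f$ has compact support, $G\cA_0(z)f=f$. The distributions $\ga_D^*g$ are supported in $\dOm$, so $G\ga_D^*g\in\cN_z^1$. Thus $G$ is a Green operator, and $\ga_DG\ga_D^*=S_\zeta$. Theorem \ref{t4.2} gives
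\begin{equation}\lb{5.3}
\det{}_k\big(I+K^D(z)\big)\,\cD_k(S_\zeta)=\det{}_k(I+uGv^*).
\end{equation}

Multiplication by $e^{i\zeta\cdot x}$ is bounded and boundedly invertible in $L^2(\Om)$. Extend $V$ by zero to $\bbR^n$. By \eqref{1.9},
\[
e^{-i\zeta\cdot x}\,uGv^*\,e^{i\zeta\cdot x}=\big(u|\mu_\zeta(D)|^{1/2}\big)\,\frac{\mu_\zeta}{|\mu_\zeta|}(D)\,\big(v|\mu_\zeta(D)|^{1/2}\big)^*,
\]
as one checks on the dense set of those $f\in L^2(\Om)$ for which $vf\in L^2(\Om)$. By Lemma \ref{l5.1}, this operator tends to zero in $\cB_k$. Since $\det_k$ is invariant under similarity, the right-hand side of \eqref{5.3} tends to $1$. This proves the first formula in \eqref{1.10}, and the second then follows from \eqref{1.7}.
\end{proof}

The analogy with \eqref{1.3} can be made explicit. Faddeev's solution, defined by $\psi=e^{i\zeta\cdot x}-G_\zeta*(V\psi)$, plays the part of the Jost solution. Its boundary values satisfy the equation of Novikov \cite{No88} and Nachman \cite{Na88},
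\[
\big(I+S_\zeta(M_0-M_V)\big)\ga_D\psi=\ga_De^{i\zeta\cdot x}.
\]
The inverse of the operator on the left takes the boundary values of the free solution to those of the perturbed one, just as $f_+(z,0)$ does on the half-line. Theorem \ref{t1.3} says that its regularized determinant converges to $\det_k(I+K^D(z))$.

The modified determinant of Faddeev's integral equation is a known tool in inverse scattering; see \cite{HN87}. We have not found \eqref{1.10} in the literature. A Jost--Pais formula for one-dimensional operators with trace class valued potentials is proved in \cite{CGPST}. A diagrammatic approach to Gelfand--Yaglom formulas in terms of boundary operators is proposed in \cite{FPT26}.

\begin{remark}\lb{r5.2}
Let $\Om$ be unbounded with compact Lipschitz boundary. Suppose that a ball $B$ contains $\dOm$ and the support of $V$, and put $\Om'=\Om\cap B$. Let $z\notin[0,\infty)$, and assume that $\Om'$, $V$, $k$, $z$ satisfy the hypotheses of Theorem \ref{t1.3}. The free Dirichlet resolvent of $\Om$, restricted to $\Om'$, is a Green operator for $\Om'$. Call its boundary operator $S'$. By \eqref{4.2} and \eqref{1.10}, the Dirichlet determinant of $\Om$ equals $\lim\cD_k(S')/\cD_k(S_\zeta)$, with both determinants taken on $\partial\Om'$. Unlike \eqref{1.3}, this formula involves the auxiliary sphere $\partial B$.
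\end{remark}

\end{document}
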